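# A short proof that $H_+[0,1]$ and $\operatorname{Iso}(\mathbb U_1)$ are SUC-trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili proved that every strongly uniformly continuous function on the group of increasing homeomorphisms of $[0,1]$, or on the isometry group of the Urysohn sphere, is constant. We prove the first statement directly from the definition, by applying Mautner's argument to the homeomorphism $t\mapsto t-\sin(2\pi Nt)/(2\pi N)$ and then to its inverse. The second statement follows by a commutator computation.

## 1. Introduction

Let a topological group $\Gamma$ act by homeomorphisms on a compact Hausdorff space $X$. The action is *strongly uniformly continuous* (SUC) if all its orbit maps are left uniformly continuous, that is,

$$
\lim_{u\to e}\ \sup_{g\in\Gamma}\,|F(gux)-F(gx)|=0
\qquad\text{for all }x\in X,\ F\in C(X). \tag{$*$}
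$$

In particular, orbit maps are continuous and stabilizers are closed. This is the definition in [GM2, Definition 4.2], except that we do not need the action to be jointly continuous. The algebra $\mathrm{SUC}(\Gamma)$ consists of the functions $g\mapsto F(gx)$ that come from jointly continuous SUC actions. It contains the algebras of locally equicontinuous (LE), Asplund and weakly almost periodic (WAP) functions.

Let $H_+[0,1]$ be the group of increasing homeomorphisms of $[0,1]$, with the uniform topology. Let $\mathbb U$ be the Urysohn space and $\mathbb U_1$ the Urysohn space of diameter one. Isometry groups carry the topology of pointwise convergence.

**Theorem.** *Let $\Gamma$ be $H_+[0,1]$, $\operatorname{Iso}(\mathbb U_1)$ or $\operatorname{Iso}(\mathbb U)$. In every SUC action of $\Gamma$, every point is fixed. Consequently $\mathrm{SUC}(\Gamma)$ consists of the constants.*

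### Previous proofs

Megrelishvili [M] proved that every WAP function on $H_+[0,1]$ is constant. Pestov [P] deduced the same for $\operatorname{Iso}(\mathbb U_1)$, and Barritault, Jahel and Joseph [BJJ] carried his argument over to $\operatorname{Iso}(\mathbb U)$. Other proofs of Megrelishvili's theorem are due to Ben Yaacov and Tsankov [BT], who analyse WAP compactifications of Roelcke precompact groups, and to Kozlov and Leiderman [KL], who compare Ellis and graph compactifications.

The stronger SUC statement, for the first two groups, is due to Glasner and Megrelishvili [GM2, Theorems 8.3 and 10.3]. I know of two earlier approaches to it.

* The original proof uses Uspenskij's identification of the Roelcke compactification of $H_+[0,1]$ with a space of monotone curves. By successive deformations, it shows that certain zig-zag curves have the same image in the universal SUC compactification. The passage to $\operatorname{Iso}(\mathbb U_1)$ uses two further theorems: a description of SUC functions as matrix coefficients, proved by Davis–Figiel–Johnson–Pełczyński interpolation, and the topological simplicity of $\operatorname{Iso}(\mathbb U_1)$ [U2].
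* Ibarlucía [I] used continuous model theory to prove that $\mathrm{SUC}=\mathrm{WAP}$ for all Roelcke precompact Polish groups. He recovers the theorem in that framework [I, Corollary 4.16].

### What is new

The contribution of this note is the proof. For $H_+[0,1]$ it is contained in Section 2 and quotes no result beyond elementary topology. It needs no compactification of the group, no Roelcke precompactness, no Banach space theory and no model theory.

For the Urysohn groups (Section 3), it uses only homogeneity and the standard Katětov extension property. Neither interpolation nor topological simplicity is needed, and the bounded and unbounded cases are treated together. Section 4, which is not part of the proof, derives the remaining assertions of [GM2, Theorem 10.3].

Lemma 1 is Mautner's classical argument [Ma], and using it for both $a$ and $a^{-1}$ is familiar from $\mathrm{SL}_2(\mathbb R)$. The new observation is that in $H_+[0,1]$ one can choose $a$ with three properties at once:

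* all powers of $a$ are close to the identity;
* $a$ lies in the closure of the subgroup that it contracts;
* the closures of the subgroups contracted by $a$ and by $a^{-1}$ generate the whole group.

The powers of $a$ tend to a staircase, and the idea of approximating the identity by staircases comes from [GM2]. The idea of reaching the Urysohn groups through copies of $H_+[0,1]$ is Pestov's [P].

## 2. The interval

**Lemma 1.** *In an SUC action, if $a^{-n}ha^n\to e$, then $h$ fixes every cluster point $y$ of every sequence $(a^nx)_{n\ge1}$.*

*Proof.* Put $u_n=a^{-n}ha^n$. For $F\in C(X)$, condition $(*)$ gives
$$F(ha^nx)-F(a^nx)=F(a^nu_nx)-F(a^nx)\longrightarrow0 .$$
Hence $F(hy)=F(y)$ for all $F$, and so $hy=y$. ∎

Write $G=H_+[0,1]$, $e$ for the identity map, and $\|\cdot\|$ for the supremum norm. For a finite set $S\subset[0,1]$, let $G_S$ be its pointwise stabilizer in $G$.

**Lemma 2.** *Let $a\in G$, and suppose that on each component of $[0,1]\setminus S$ the sequence $(a^{-n})$ converges pointwise to a constant. Then, in an SUC action of $G$, the group $G_S$ fixes every cluster point $y$ of every sequence $(a^nx)_{n\ge 1}$.*

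*Proof.* Suppose first that $h\in G$ is the identity near $S$. Then $h$ is the identity outside finitely many $h$-invariant compact intervals $J$, each contained in a component of $[0,1]\setminus S$. The conjugate $a^{-n}ha^n$ preserves each interval $a^{-n}J$ and is the identity elsewhere. The two endpoints of $a^{-n}J$ have the same limit, so
$$\|a^{-n}ha^n-e\|\le\max_J\operatorname{length}(a^{-n}J)\longrightarrow0 .$$
By Lemma 1, $hy=y$.

Such elements are dense in $G_S$. Indeed, for $h\in G_S$ and $\varepsilon>0$, the map
$$t\mapsto\operatorname{median}\bigl(h(t)-\varepsilon,\ t,\ h(t)+\varepsilon\bigr)$$
is continuous, strictly increasing, within $\varepsilon$ of $h$, and equal to the identity near $S\cup\{0,1\}$. Since the stabilizer of $y$ is closed, it contains $G_S$. ∎

**Proof of the Theorem for $G$.** Let $x\in X$ and let $W$ be a closed neighbourhood of $x$. Choose an integer $N\geq 1$ such that $gx\in W$ whenever $\|g-e\|\le 1/(2N)$. Put
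$$
a(t)=t-\frac{\sin 2\pi Nt}{2\pi N},\qquad
A=\Bigl\{0,\frac1N,\dots,1\Bigr\},\qquad
B=\Bigl\{\frac1{2N},\frac3{2N},\dots,\frac{2N-1}{2N}\Bigr\}.
$$
The homeomorphism $a$ fixes $A\cup B$ pointwise and moves every other point towards the nearest point of $A$. Thus:

* on each component of $[0,1]\setminus A$, the maps $a^{-n}$ converge to the point of $B$ in that component;
* on each component of $[0,1]\setminus B$, the maps $a^{n}$ converge to the point of $A$ in that component;
* $\|a^n-e\|\le 1/(2N)$ for all $n$.

By compactness, $(a^nx)$ has a cluster point $y$, and $y\in W$. By Lemma 2, **$G_A$ fixes $y$**. Since $a\in G_A$, the sequence $(a^{-n}y)$ is constantly equal to $y$. By Lemma 2 applied to $a^{-1}$ and this sequence, **$G_B$ fixes $y$** as well.

These two subgroups generate $G$. Indeed, if $\|h-e\|<1/(2N)$, then $h$ keeps each point of $B$ in its component of $[0,1]\setminus A$. So some piecewise linear $k\in G_A$ agrees with $h$ on $B$, and
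$$h=k\,(k^{-1}h)\in G_AG_B .$$
The subgroup generated by $G_A$ and $G_B$ is therefore open. It equals $G$ because $G$ is convex, hence connected.

So $W$ contains a $G$-fixed point. The set of fixed points is thus dense in $X$. It is also closed, so it equals $X$. ∎

## 3. The Urysohn spaces

Let $(M,d)$ be $\mathbb U$ or $\mathbb U_1$. We use two standard properties of $M$.

**(U1)** Every isometry between finite subsets of $M$ extends to an element of $\operatorname{Iso}(M)$.

**(U2)** Every separable metric space $Y$, of diameter at most $1$ if $M=\mathbb U_1$, can be embedded isometrically in $M$ in such a way that some continuous homomorphism $\operatorname{Iso}(Y)\to\operatorname{Iso}(M)$ sends each isometry to an extension of itself.

Property (U1) is part of the definition of $M$. Property (U2) comes from Katětov's construction of $M$; see [U1] for $\mathbb U$ and [U2, §3] for $\mathbb U_1$.

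**Lemma 3.** *The images of the continuous homomorphisms $G\to\operatorname{Iso}(M)$ generate a dense subgroup $L$ of $\operatorname{Iso}(M)$.*

*Proof.* The subgroup $L$ is normal. Let $\gamma\in\operatorname{Iso}(M)$, and let $P\subset M$ be finite with at least two points. We find an element of $L$ that agrees with $\gamma$ on $P$.

Put $E=P\cup\gamma P$ and $R=\operatorname{diam}E$. Give $Y=E\times G$ the metric
$$
D\bigl((p,g),(q,h)\bigr)=\max\Bigl\{d(p,q),\ R\min\bigl(1,\,2\|g^{-1}-h^{-1}\|\bigr)\Bigr\}.
$$
This space is separable and has diameter $R$. The group $G$ acts on it continuously and isometrically by left translation in the second coordinate. By (U2), the action extends to $M$. By (U1), after a conjugation we may assume that $(p,e)$ is identified with $p$ for each $p\in E$.

Any $h\in G$ with $\|h^{-1}-e\|\ge 1/2$ now acts as an element $\ell\in L$ satisfying
$$d(p,\ell q)=R\qquad\text{for all }p,q\in E .$$
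Hence the map equal to $\gamma$ on $P$ and to the identity on $\ell P$ is well defined and isometric. By (U1) it extends to some $\sigma\in\operatorname{Iso}(M)$. The commutator $(\sigma\ell^{-1}\sigma^{-1})\ell$ lies in $L$, and it sends each $p\in P$ to $\sigma p=\gamma p$. ∎

**Proof of the Theorem for $\operatorname{Iso}(M)$.** Composing an SUC action of $\operatorname{Iso}(M)$ with a continuous homomorphism $G\to\operatorname{Iso}(M)$ preserves $(*)$. The resulting action of $G$ is trivial by Section 2. So every stabilizer in $\operatorname{Iso}(M)$ contains $L$. Stabilizers are closed and $L$ is dense, so every point is fixed. ∎

## 4. Consequences

For completeness we derive the full list of conclusions in [GM2, Theorem 10.3]. A *representation* is a homomorphism into the group of linear isometries of a Banach space $V$, with the strong operator topology. Co-representations reduce to representations by $g\mapsto g^{-1}$. A continuous representation is *adjoint continuous* if the orbit maps of the dual action on $V^*$ are norm continuous. The space $V$ is *Asplund* if each of its separable subspaces has separable dual.

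**Corollary.** *Let $\Gamma$ be one of the three groups in the Theorem.*

1. *The SUC, LE, Asplund and WAP compactifications of $\Gamma$ are trivial.*
2. *Every adjoint continuous representation of $\Gamma$ is trivial.*
3. *Every continuous representation of $\Gamma$ on an Asplund space, in particular on a reflexive space, is trivial.*
4. *Every representation of $\Gamma$ on a separable Asplund space is trivial, with no continuity assumption.*
5. *The Roelcke compactification of $\Gamma$ is not point-universal. In particular, it is not a right topological semigroup compactification.*

*Proof.* (1) A compact $\Gamma$-space is LE if each point $x$ is a point of equicontinuity of its own orbit closure. Since $ux\to x$ as $u\to e$, this implies $(*)$. Thus $\mathrm{LE}(\Gamma)\subset\mathrm{SUC}(\Gamma)$. The inclusions $\mathrm{WAP}\subset\mathrm{Asp}\subset\mathrm{LE}$ hold for every topological group [GM1].

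(2) Let $X$ be the unit ball of $V^*$ with the weak\* topology. Each $F\in C(X)$ is uniformly continuous for the weak\* uniformity, hence for the norm. Since $\|gu\varphi-g\varphi\|=\|u\varphi-\varphi\|$, condition $(*)$ holds. So $\Gamma$ acts trivially on $X$, and therefore on $V$.

(3) Passing to the closed span of an orbit, we may assume that $V$, and hence $V^*$, is separable. Fix $\varphi\in V^*$ and $\varepsilon>0$, and cover $V^*$ by countably many closed balls of radius $\varepsilon$. These balls are weak\* closed, so their preimages under $g\mapsto g\varphi$ are closed in the Polish group $\Gamma$. By Baire's theorem, one preimage contains a nonempty open set $O$. Then $\|u\varphi-\varphi\|\le2\varepsilon$ for all $u\in O^{-1}O$. So the representation is adjoint continuous, and (2) applies.

(4) Every homomorphism from $\Gamma$ to a separable topological group is continuous. This is due to Rosendal and Solecki [RS] for $H_+[0,1]$, and to Sabok [S] for the Urysohn groups. The linear isometry group of a separable Banach space is separable, so (3) applies.

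(5) The Roelcke compactification $i\colon\Gamma\to Z$ corresponds to the algebra $\mathrm{UC}(\Gamma)$ of bounded functions that are both left and right uniformly continuous. Point-universality means that for each $z\in Z$ there is a continuous equivariant map $\pi_z\colon Z\to Z$ with $\pi_z(i(e))=z$. In a right topological semigroup compactification, right multiplication by $z$ is such a map.

Suppose these maps exist. For $F\in C(Z)$, the function $g\mapsto F(gz)=(F\circ\pi_z)(i(g))$ lies in $\mathrm{UC}(\Gamma)$. So $Z$ is SUC, and by the Theorem $\mathrm{UC}(\Gamma)$ consists of the constants. But if $\rho$ is a bounded compatible left-invariant metric on $\Gamma$, then $g\mapsto\rho(g,e)$ is a nonconstant element of $\mathrm{UC}(\Gamma)$, a contradiction. ∎
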